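\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb R}

\title{A short proof of the temporal decay for the Hall-magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two decay theorems of Chae and Schonbek for the Hall-magnetohydrodynamic equations. The energy decay of weak solutions is obtained in one step, with no preliminary rate, and the decay of derivatives of any order follows from one monotone quantity, with no induction.
\end{abstract}

\section{Introduction}

This note concerns the large time behavior of the incompressible Hall-MHD system in $\R^3$,
\begin{align}
&\partial_t u+u\cdot\nabla u+\nabla p=(\nabla\times B)\times B+\Delta u,\label{u}\\
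&\partial_t B-\nabla\times(u\times B)+\nabla\times((\nabla\times B)\times B)=\Delta B,\label{B}\\
&\nabla\cdot u=\nabla\cdot B=0,\qquad (u,B)|_{t=0}=(u_0,B_0).\label{data}
\end{align}
The unknowns are the velocity $u$, the magnetic field $B$ and the pressure $p$. Viscosity and resistivity are set equal to one; other positive values are covered by Remark 2.1. What distinguishes the system from ordinary MHD is the Hall term $\nabla\times((\nabla\times B)\times B)$, which carries as many derivatives as the diffusion. Global weak solutions were constructed on the torus in \cite{ADFL} and in $\R^3$ in \cite{CDL}, where global smooth solutions with small data were also obtained.

Chae and Schonbek \cite{CS} found algebraic decay rates for the energy of weak solutions and for the derivatives of small solutions. Their proof of the first result uses Schonbek's Fourier splitting method \cite{S1,S2} twice: one pass gives a preliminary rate, which improves the bound on the Fourier transform, and a second pass gives the final rate. The same scheme is carried out for more general data by Bae, Jung and Shin \cite{BJS}; see also \cite{JS}. For the derivatives, \cite{CS} follows \cite{S3} and combines Gagliardo--Nirenberg estimates with an induction on the order. The other approaches known to us are Gevrey estimates (\cite{OT}, and \cite{W} for Hall-MHD), interpolation with a norm of negative order whose boundedness is proved separately (\cite{GW}, and \cite{Z} for Hall-MHD), and an induction on time-weighted energy estimates \cite{HLZZ,GNPZ}.

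Here both results are derived from the energy inequality and one pointwise inequality for the Fourier transform of $U=(u,B)$. For the energy, we note that Duhamel's formula bounds $\sup|\widehat U|$ by the $L^2$ norm in time of the energy, while Nash's inequality bounds that norm by a \emph{sublinear} power of $\sup|\widehat U|$. The estimate therefore closes at once, for data of any size. For the derivatives, we show that once $s$ is large,
\[
\int_{\R^3}\Big(1+\frac{(t-s)|\xi|^2}{m}\Big)^m|\widehat U(\xi,t)|^2\,d\xi
\]
never exceeds its value at $t=s$. This needs no induction, no continuity argument, no Leibniz or commutator estimate, and no prior knowledge that $U\in H^m$.

Several ingredients are borrowed. The Fourier representation of the solution is that of \cite{CS}. Turning a bound on the Fourier transform into a differential inequality for the energy is the argument of Nash \cite{N}, and is also the principle behind Fourier splitting. Time-dependent Fourier weights go back to Foias and Temam \cite{FT}, and our weight, when expanded, gives a sum of the time-weighted norms that are estimated one at a time in \cite{HLZZ,GNPZ}. The norm $\int|\xi|^{-1}|\widehat U|\,d\xi$ and its use in convolution estimates come from Lei and Lin \cite{LL}; it was combined with $\int|\widehat U|\,d\xi$ for Hall-MHD in \cite{KL}.

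The first theorem is Theorem 1.1 of \cite{CS}.

\begin{thm}\label{t1}
For all divergence free $u_0,B_0\in L^1(\R^3)\cap L^2(\R^3)$, the system \eqref{u}--\eqref{data} has a global weak solution such that
\begin{equation}\label{d1}
\|u(t)\|_{L^2}^2+\|B(t)\|_{L^2}^2\le C(t+1)^{-3/2}\qquad\text{for all }t\ge0,
\end{equation}
where $C$ depends only on the $L^1$ and $L^2$ norms of the data.
\end{thm}

The second contains Theorem 1.2 of \cite{CS}, which is the case of the small solutions recalled in Theorem \ref{small} below. We write $D^mu$ for the array of all derivatives of order $m$, so that $\|D^mu\|_{L^2}=\||\xi|^m\widehat u\|_{L^2}$.

\begin{thm}\label{t2}
Let $(u,B)\in L^\infty(\R_+;H^2(\R^3))$ solve \eqref{u}--\eqref{data} with $u_0,B_0\in L^1(\R^3)$. Suppose that for some $\mu\ge0$,
\begin{equation}\label{hyp}
\|u(t)\|_{L^2}^2+\|B(t)\|_{L^2}^2\le C_0(t+1)^{-2\mu}\qquad\text{for all }t\ge0.
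\end{equation}
Then for each $m\in\mathbb N$ there is $T_*>0$ such that
\begin{equation}\label{d2}
\|D^mu(t)\|_{L^2}^2+\|D^mB(t)\|_{L^2}^2\le 4^\mu(2m)^m\,C_0\,(t+1)^{-m-2\mu}\qquad\text{for all }t\ge T_*.
\end{equation}
\end{thm}

\noindent{\em Remark 1.1.} Lemma \ref{l1} shows that every solution as in Theorem \ref{t2} satisfies \eqref{hyp} with $\mu=3/4$, so the left side of \eqref{d2} is always $O(t^{-m-3/2})$. As in \cite{CS}, the time $T_*$ is chosen after $m$ and the solution, while the constant depends only on $m$, $\mu$ and $C_0$.

\section{Proof of the main theorems}

We begin with the two estimates on which the proofs rest. Put
\[
\widehat U(\xi)=(2\pi)^{-3/2}\int_{\R^3}U(x)e^{-ix\cdot\xi}dx,\qquad f=|\widehat U|,\qquad E=\|U\|_{L^2}^2=\|f\|_{L^2}^2,
\]
and $E_0=E(0)$. Since $(\nabla\times B)\times B=\nabla\cdot(B\otimes B)-\frac12\nabla|B|^2$, the system reads $\partial_tU=\Delta U+N(U)$ with
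\[
N(U)=\Big(\mathbb P\,\nabla\cdot(B\otimes B-u\otimes u),\ \ \nabla\times(u\times B)-\nabla\times\nabla\cdot(B\otimes B)\Big),
\]
where $\mathbb P$ is the Leray projection. Each of the four products has Fourier transform bounded by $(2\pi)^{-3/2}f*f\le\frac13f*f$. Hence
\begin{equation}\label{N}
|\widehat{N(U)}|\le|\xi|(1+|\xi|)\,f*f,\qquad\text{and}\qquad f*f\le E
\end{equation}
by the Cauchy--Schwarz inequality. For divergence free $U\in H^2$ we have $N(U)\in L^2$, because $H^2$ is an algebra, and integration by parts gives the usual cancellation $\langle N(U),U\rangle=0$.

Let $J_n$ be the Fourier cutoff to $|\xi|\le n$. By a \emph{regular solution} we mean a divergence free $U\in L^\infty(\R_+;H^2)$ which solves either $\partial_tU=\Delta U+N(U)$ or the truncated system
\begin{equation}\label{trunc}
\partial_tU=\Delta U+J_nN(U),\qquad U=J_nU.
\end{equation}
In both cases $\partial_tU\in L^\infty(\R_+;L^2)$. Thus $E$, and $f(\xi,\cdot)$ for almost every $\xi$, are locally absolutely continuous in time, and almost everywhere
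\begin{gather}
E'\le-2\|\nabla U\|_{L^2}^2,\label{E}\\
\partial_tf+|\xi|^2f\le|\xi|(1+|\xi|)\,f*f.\label{F}
\end{gather}

\noindent{\em Remark 2.1.} If the viscosity and the resistivity are any positive numbers and $\kappa$ is the smaller one, then $\kappa^{-1}U(x,t/\kappa)$ solves the system with both coefficients at least one, and so satisfies \eqref{E} and \eqref{F}. The proofs below then apply, with constants that also depend on $\kappa$.

\begin{lem}\label{l1}
Let $U$ be a regular solution with $f(\cdot,0)\le A$, and put $M=3(A+E_0)+8E_0^2$. Then
\[
E(t)\le\min\{E_0,\ 21M^2t^{-3/2}\}\qquad\text{for all }t>0.
\]
\end{lem}

\noindent{\bf Proof.} By \eqref{E}, $E$ is nonincreasing. Fix $T>0$ with $E(T)>0$, and define the finite number
\[
K=A+E_0+\|E\|_{L^2(0,T)}.
\]
For $t\le T$, \eqref{F} and $f*f\le E$ give
\[
f(\xi,t)\le A+\int_0^te^{-|\xi|^2(t-s)}\big(|\xi|^2+|\xi|\big)E(s)\,ds\le K.
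\]
Here we used $E\le E_0$ for the term with $|\xi|^2$, and the Cauchy--Schwarz inequality in $s$ for the term with $|\xi|$. It follows that $E\le\frac{4\pi}3r^3K^2+r^{-2}\|\nabla U\|_{L^2}^2$ for every $r>0$. Choose $r$ so that the first term equals $E/2$. Then $r^2E\le-E'$ by \eqref{E}, and since $(8\pi/3)^{2/3}<5$,
\begin{equation}\label{nash}
E^{5/3}\le-5K^{4/3}E'\qquad\text{a.e. on }(0,T).
\end{equation}
Multiplying by $E^{1/3}$ and integrating, we get $\|E\|_{L^2(0,T)}^2\le4(KE_0)^{4/3}$. By Young's inequality,
\[
K\le A+E_0+2(KE_0)^{2/3}\le A+E_0+\tfrac23K+\tfrac83E_0^2,
\]
that is, $K\le M$. Now \eqref{nash} yields $(E^{-2/3})'\ge\frac2{15}M^{-4/3}$ on $(0,T)$, whence $E(T)\le(15/2)^{3/2}M^2T^{-3/2}\le21M^2T^{-3/2}$. $\square$

\bigskip

\noindent{\bf Proof of Theorem \ref{t1}.} It remains only to carry out the standard construction of a weak solution. The system \eqref{trunc} is a locally Lipschitz ordinary differential equation in the space of divergence free $U\in L^2$ with $U=J_nU$. By \eqref{E}, its solution $U_n$ with data $J_n(u_0,B_0)$ is global and regular. Lemma \ref{l1}, with $A=\|(u_0,B_0)\|_{L^1}$, gives \eqref{d1} for $U_n$, uniformly in $n$.

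By \eqref{E}, $U_n$ is bounded in $L^\infty(\R_+;L^2)$ and $\nabla U_n$ in $L^2(\R_+;L^2)$. By \eqref{N}, $N(U_n)$ and $\partial_tU_n$ are bounded in $L^\infty(\R_+;H^{-4})$. The Aubin--Lions lemma \cite{Si} states that on a ball, bounds for $U_n$ in $L^2(0,T;H^1)$ and for $\partial_tU_n$ in $L^2(0,T;H^{-4})$ imply compactness in $L^2(0,T;L^2)$. Together with the Arzel\`a--Ascoli theorem, it provides a subsequence converging to some $U$ strongly in $L^2_{loc}(\R^3\times[0,\infty))$, and weakly in $L^2$ for every $t\ge0$.

Let $\varphi$ be a smooth compactly supported test field whose velocity part is divergence free. Then $\langle J_nN(U_n),\varphi\rangle$ differs from $\langle N(U_n),\varphi\rangle$ by $O(\|J_n\varphi-\varphi\|_{H^4})$, and $\langle N(U_n),\varphi\rangle$ is an integral of products of two components of $U_n$ against derivatives of $\varphi$. So we may pass to the limit, and $U$ is a weak solution with data $(u_0,B_0)$. The energy inequality and \eqref{d1} pass to $U$ by weak lower semicontinuity. $\square$

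\bigskip

We turn to Theorem \ref{t2}. The solutions treated in Theorem 1.2 of \cite{CS} are those given by the following result of \cite{CDL}. We quote it only to show that they lie in $L^\infty(\R_+;H^2)$; it is not used in the proof.

\begin{thm}\label{small}
For each integer $k\ge3$ there is $K_1>0$ such that, for divergence free data with $\|u_0\|_{H^k}+\|B_0\|_{H^k}\le K_1$, the system \eqref{u}--\eqref{data} has a unique solution in $L^\infty(\R_+;H^k(\R^3))$.
\end{thm}

The next lemma handles all the nonlinear terms, including the Hall term, in one estimate. Set $\rho(\xi)=1+|\xi|^{-1}$.

\begin{lem}\label{l2}
Let $U$ be a regular solution, $m\in\mathbb N$ and $0\le s<t$. If $\|\rho f(\tau)\|_{L^1}\le2^{-m-3}$ for all $\tau\in[s,t]$, then
\begin{equation}\label{mono}
\int_{\R^3}\Big(1+\frac{(t-s)|\xi|^2}{m}\Big)^mf(\xi,t)^2\,d\xi\le E(s).
\end{equation}
\end{lem}

\noindent{\bf Proof.} For $R>1$ and $\tau\in[s,t]$ let
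\[
h(\xi,\tau)=\min\Big\{R,\ \Big(1+\frac{(\tau-s)|\xi|^2}{m}\Big)^{m/2}\Big\},\qquad g=|\xi|hf.
\]
Since $h$ is bounded, $g\in L^\infty(s,t;L^2)$. Moreover $h(\cdot,s)=1$ and $\partial_\tau(h^2)\le|\xi|^2h^2$ almost everywhere.

By symmetry, $f*f(\xi)$ is twice the integral of $f(\eta)f(\xi-\eta)$ over the half-space $|\xi-\eta|\le|\eta|$. There $|\xi|\le2|\eta|$, and therefore
\[
h(\xi)\le2^mh(\eta),\qquad 1+|\xi|\le\frac{|\eta|}{|\xi-\eta|}+2|\eta|\le2|\eta|\,\rho(\xi-\eta).
\]
This gives $h\,(1+|\xi|)\,f*f\le2^{m+2}\,g*(\rho f)$. Multiplying \eqref{F} by $2h^2f$, we obtain
\[
\partial_\tau(h^2f^2)\le-g^2+2^{m+3}\,g\,\big(g*(\rho f)\big).
\]
By Young's convolution inequality, the integral in $\xi$ of the right side is at most $(2^{m+3}\|\rho f\|_{L^1}-1)\|g\|_{L^2}^2\le0$. Integration over $\R^3\times[s,t]$ thus gives $\|(hf)(t)\|_{L^2}^2\le E(s)$, and \eqref{mono} follows by monotone convergence as $R\to\infty$. $\square$

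\bigskip

\noindent{\bf Proof of Theorem \ref{t2}.} The solution is regular and its data are in $L^1$, so $E(\tau)\to0$ by Lemma \ref{l1}. Since $\rho\,(1+|\xi|^2)^{-7/8}\in L^2(\R^3)$, the Cauchy--Schwarz and H\"older inequalities give
\[
\|\rho f(\tau)\|_{L^1}\le C\|U(\tau)\|_{H^{7/4}}\le C\|U(\tau)\|_{L^2}^{1/8}\|U(\tau)\|_{H^2}^{7/8}\longrightarrow0\qquad(\tau\to\infty).
\]
Choose $T\ge0$ such that $\|\rho f(\tau)\|_{L^1}\le2^{-m-3}$ for $\tau\ge T$, and put $T_*=2T+1$. For $t\ge T_*$ take $s=(t-1)/2$, so that $s\ge T$ and $t-s=s+1=(t+1)/2$. Then \eqref{mono} and \eqref{hyp} yield
\[
\|D^mU(t)\|_{L^2}^2\le\Big(\frac m{t-s}\Big)^mE(s)\le m^mC_0\Big(\frac{t+1}2\Big)^{-m-2\mu},
\]
which is \eqref{d2}. $\square$

\begin{thebibliography}{99}

\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu, {\em Kinetic formulation and global existence for the Hall-magneto-hydrodynamics system}, Kinet. Relat. Models 4 (2011), 901--918.

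\bibitem{BJS} H. Bae, J. Jung and J. Shin, {\em On the temporal estimates for the incompressible Navier-Stokes equations and the Hall-magnetohydrodynamic equations}, arXiv:2404.16290.

\bibitem{CDL} D. Chae, P. Degond and J.-G. Liu, {\em Well-posedness for Hall-magnetohydrodynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 31 (2014), 555--565.

\bibitem{CS} D. Chae and M. Schonbek, {\em On the temporal decay for the Hall-magnetohydrodynamic equations}, J. Differential Equations 255 (2013), 3971--3982; arXiv:1302.4601.

\bibitem{FT} C. Foias and R. Temam, {\em Gevrey class regularity for the solutions of the Navier-Stokes equations}, J. Funct. Anal. 87 (1989), 359--369.

\bibitem{GW} Y. Guo and Y. Wang, {\em Decay of dissipative equations and negative Sobolev spaces}, Comm. Partial Differential Equations 37 (2012), 2165--2208.

\bibitem{GNPZ} R. H. Guterres, C. J. Niche, C. F. Perusato and P. R. Zingano, {\em Upper and lower $\dot H^m$ estimates for solutions to parabolic equations}, arXiv:2206.11979.

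\bibitem{HLZZ} T. Hagstrom, J. Lorenz, J. P. Zingano and P. R. Zingano, {\em An inequality for solutions of the Navier-Stokes equations in $\R^n$}, arXiv:1707.00094.

\bibitem{JS} J. Jung and J. Shin, {\em Eventual regularity and asymptotic behavior of Leray-Hopf weak solutions for the Hall-MHD system}, arXiv:2606.03542.

\bibitem{KL} M. Kwak and B. Lkhagvasuren, {\em Global wellposedness for Hall-MHD equations}, Nonlinear Anal. 174 (2018), 104--117.

\bibitem{LL} Z. Lei and F. Lin, {\em Global mild solutions of Navier-Stokes equations}, Comm. Pure Appl. Math. 64 (2011), 1297--1304.

\bibitem{N} J. Nash, {\em Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{OT} M. Oliver and E. S. Titi, {\em Remark on the rate of decay of higher order derivatives for solutions to the Navier-Stokes equations in $\R^n$}, J. Funct. Anal. 172 (2000), 1--18.

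\bibitem{S1} M. E. Schonbek, {\em $L^2$ decay for weak solutions of the Navier-Stokes equations}, Arch. Rational Mech. Anal. 88 (1985), 209--222.

\bibitem{S2} M. E. Schonbek, {\em Large time behaviour of solutions to the Navier-Stokes equations}, Comm. Partial Differential Equations 11 (1986), 733--763.

\bibitem{S3} M. E. Schonbek, {\em Large time behaviour of solutions to the Navier-Stokes equations in $H^m$ spaces}, Comm. Partial Differential Equations 20 (1995), 103--117.

\bibitem{Si} J. Simon, {\em Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{W} S. Weng, {\em On analyticity and temporal decay rates of solutions to the viscous resistive Hall-MHD system}, arXiv:1412.8239.

\bibitem{Z} S. Zhang, {\em Well-posedness for the incompressible Hall-MHD system with initial magnetic field belonging to $H^{3/2}(\R^3)$}, arXiv:2108.09599.

\end{thebibliography}
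\end{document}
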